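# Two-Loop Precision Electroweak Physics of a Heavy Fermion Multiplet

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parity-odd fermion multiplet with only gauge interactions, such as a higgsino, a wino or minimal dark matter, affects precision observables at one loop through two oblique parameters. We derive the next order for arbitrary isospin and hypercharge, including self-energies, vertices and boxes. The result is the closed-form two-loop matching for every dimension-six coefficient that enters $M_W$, the $Z$-pole observables and light-fermion scattering at tree level.

## 1. Preliminary Remarks

### 1.1 What is the problem?

Matchev's lectures [1] end with two lessons. New physics is safest when a parity confines it to loops. Its effects are then usually approximated by gauge boson self-energies [2], although the accuracy of this step is not known in advance.

The simplest such model is one heavy fermion multiplet. At one loop it generates the parameters $W$ and $Y$ of Ref. [3]. Our goals are:

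1. to compute the complete first correction to this result;
2. to test it against known anomalous dimensions;
3. to find how large the non-oblique terms are.

### 1.2 The result

Let $\Psi$ be a colourless Dirac $n$-plet with hypercharge $Y_\Psi$. Its pole mass in the unbroken theory is $M\gg M_Z$. Define

$$C_\Psi=\frac{n^2-1}{4},\quad T_2=\frac{nC_\Psi}{3},\quad T_1=nY_\Psi^2,\quad T_3=0,$$

$$a_I=\frac{g_I^2}{16\pi^2},\quad w_I=\frac{4a_IT_I}{15M^2},\quad \ell=\ln\frac{\mu^2}{M^2}-\frac{47}{30}.$$

For a Majorana fermion, halve $T_2$. At one loop $W=M_W^2w_2$ and $Y=M_W^2w_1$.

The couplings $g_1=g'$, $g_2=g$, $g_3$, $y_t$ and $\lambda$ are low-energy $\overline{\rm MS}$ couplings. The Higgs quartic is $\lambda(H^\dagger H)^2$, and other Yukawa couplings are neglected.

For a chiral fermion $\phi=f$ or the Higgs doublet $\phi=H$, with $SU(2)$ Casimir $C_\phi$, set $s_\phi=a_2w_2C_\phi+a_1w_1Y_\phi^2$ and

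$$Z_I=1+\tfrac{410}{27}(a_2C_\Psi+a_1Y_\Psi^2)+\delta_{I2}\,a_2\left(\tfrac{28}{3}\ell+\tfrac{307}{108}\right),\tag{1}$$

$$V_I^f=s_f\left(\tfrac23\ell-\tfrac{13}{9}\right)+\delta_{I2}\,a_2w_2\left(\tfrac54\ell+\tfrac{37}{8}\right),\tag{2}$$

$$V_I^H=s_H\left(\tfrac16\ell-\tfrac{25}{36}\right)+\delta_{I2}\,a_2w_2\left(\tfrac14\ell+\tfrac72\right).\tag{3}$$

Write $X_I^{\phi\phi'}=w_IZ_I+V_I^\phi+V_I^{\phi'}$. Through two loops, in the operator notation of Ref. [4],

$$C_{Hf}^{(3)}=-\tfrac14g^2X_2^{Hf},\qquad C_{Hf}^{(1)}=-\tfrac12g'^2Y_fX_1^{Hf},\tag{4}$$

$$C_{HWB}=gg'\left[a_2w_2\left(\tfrac1{16}\ell+\tfrac14\right)-\tfrac5{24}a_1w_1-\tfrac52a_1Y_\Psi^2w_2\right],\tag{5}$$

$$C_{HD}=-\tfrac12g'^2X_1^{HH}-\tfrac98\left(\ell+\tfrac12\right)(g'^2a_2w_2+g^2a_1w_1)-\lambda a_1w_1\left(3\ell-\tfrac12\right).\tag{6}$$

Equation (4) covers all fermions except the top. For $b_L$ one must add

$$\delta\big(C_{Hq}^{(1)}+C_{Hq}^{(3)}\big)_{33}=y_t^2a_2w_2\left(\tfrac38\ell+\tfrac5{16}\right).\tag{7}$$

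The contact interactions of light fermions are

$$\begin{aligned}\mathcal L_{4f}=&-\tfrac12\sum_{f,f',I}g_I^2\left[X_I^{ff'}-\delta_{I2}\,a_2w_2\left(\tfrac32\ell-\tfrac14\right)\right](\bar f\gamma_\mu T_I^af)(\bar f'\gamma^\mu T_I^af')\\&-\tfrac12\sum_{f,f',I,J}a_Iw_Ig_J^2\left(\tfrac32\eta\ell+\tfrac32-\tfrac14\eta\right)(\bar f\gamma_\mu\{T_I^a,T_J^b\}f)(\bar f'\gamma^\mu\{T_I^a,T_J^b\}f').\end{aligned}\tag{8}$$

Here $T_I^a$ are the generators, and $\eta=+1$ ($-1$) for equal (opposite) chiralities. The scheme is specified in Section 4.3.

### 1.3 Earlier work

The one-loop result is well known [5] and is the order used in current higgsino projections [6]. The low-energy theory is further advanced. Its one-loop observables [7] and its one- and two-loop running [8,9] are available. Missing two-loop matching conditions are one of the remaining obstacles to a consistent two-loop analysis [10].

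Several ingredients are known. The term $410/27$ in (1) is the QED result of Källén and Sabry [11]. Two-loop self-energies of electroweak multiplets were studied in Ref. [12]. Jegerlehner and Tarasov computed the non-abelian self-energy [13], which we use as input. It is gauge dependent and does not by itself give a prediction.

Two-loop QCD scattering amplitudes with a heavy-quark loop appear in Ref. [14]. They contain the four-fermion information for a single gauge group. Two-loop oblique corrections from a singlet scalar appear in Ref. [15]. To our knowledge, the matching conditions (4)–(8) are new.

## 2. The Tools

### 2.1 Theory

We work in Euclidean space with $d=4-2\epsilon$ and absorb couplings into the gauge fields. We use background Landau gauge, $D\cdot a=0$ for the quantum field $a$. Matching coefficients are given by the hard region, in which integrands are expanded in all light scales [16].

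Let $\Pi$ be the second variation of the $\Psi$ determinant and $\mathcal D$ the tree-level gauge propagator. The heavy loop corrects the propagator by $\mathcal K=-\mathcal D\Pi\mathcal D$. Eliminating light matter fluctuations at tree level gives a quadratic form $\frac12a\Sigma a$. The two-loop action is then

$$\Gamma^{(2)}=\tfrac12{\rm Tr}\,\mathcal D\Pi+\tfrac12{\rm Tr}\,\mathcal K\Sigma-\tfrac12{\rm Tr}\,\mathcal K\Sigma\mathcal D\Sigma+\dots\tag{9}$$

At dimension six the omitted terms give only $|H|^6$.

Write $P=-iD$, $[P_\mu,P_\nu]=iG_{\mu\nu}$ and $J_\nu=D_\mu G_{\mu\nu}$. We also need

$$\Delta_{\mu\nu}=P^2\delta_{\mu\nu}+2iG_{\mu\nu},\qquad \mathcal P_{\mu\nu}=\delta_{\mu\nu}-P_\mu P^{-2}P_\nu .$$

Gauge invariance gives $\Delta_{\mu\nu}P_\nu=P_\mu P^2+J_\mu$. We suppress the label $I$ when possible. The adjoint Casimir is $C_A=2$ for $SU(2)$ and $0$ for $U(1)$.

### 2.2 Integrals

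Let $z=k^2$, $u=x(1-x)$, $\Lambda=M^2+uz$ and $\langle\cdots\rangle=\int_0^1dx\cdots$. Define

$$\Phi_s=(4\pi)^{-d/2}\Gamma(s+\epsilon)\Lambda^{-s-\epsilon},\qquad B=\langle\Phi_0\rangle,\qquad \pi(z)=8\langle u\Phi_0\rangle .$$

Without a background, $\Pi=Tz\pi\mathcal P$ and $\mathcal K=K\mathcal P$, where $K=-g^4T\pi/z$. The slope of $\pi$ gives the one-loop term $-wJ^2/2g^2$.

With $\int_k=\int d^dk/(2\pi)^d$ and $N=j+m-1+\epsilon$,

$$\int_k\frac{\langle u^j\Phi_s\rangle}{z^m}=\frac{(M^2)^{2-m-s-2\epsilon}}{(4\pi)^d}\,\frac{\Gamma(2-m-\epsilon)\,\Gamma(m+s-2+2\epsilon)}{\Gamma(2-\epsilon)}\,\frac{\Gamma(N)^2}{\Gamma(2N)}.\tag{10}$$

Under $\int_kz^{-m}$, integration by parts replaces $z\,d/dz$ by $m-d/2$. Nearly every graph reduces to

$$U\equiv\int_k\frac{K}{z^2}=-aw\left(\frac1\epsilon+\ell\right).\tag{11}$$

Here $w$ carries its $d$-dimensional factor $e^{\gamma\epsilon}\Gamma(1+\epsilon)(\mu^2/M^2)^\epsilon$. The same factor multiplies the low-energy counterterms. Renormalization therefore amounts to dropping the remaining $1/\epsilon$.

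## 3. The Heavy Loop in a Background Field

### 3.1 One external gauge boson

Take a background $A_\mu e^{iqx}$ with $q\cdot A=0$, so that $J=-q^2A$. The quantum field has unit charge and momenta $k_\pm=k\pm q/2$. Put $z_\pm=k_\pm^2$, and let $F[z_+,z_-]$ denote a divided difference.

The first-order vertex of $F(\Delta)$ is $(-2k\cdot A\,\delta+2iG)F[z_+,z_-]$. The identity for $\Delta P$ gives, to first order in $A$ and through $O(q^2)$,

$$\mathcal PF(\Delta)\mathcal P=F(\Delta)-P_\mu\frac{F(P^2)}{P^2}P_\nu-\frac{F'}{z}\Big(k_\mu J_\nu+J_\mu k_\nu-\frac{k_\mu k_\nu\,k\cdot J}{z}\Big).$$

Three projections of this vertex will be needed:

$$\begin{aligned}
&O(q)\text{ part, transverse to }k:&&2iG\,(F'-F/4z),\\
&O(q)\text{ part, angular average}:&&2iG\,\big(F'-F/4z-z(F/z)'/d\big),\\
&\text{trace}:&&-2(d-1)\,k\cdot A\,F[z_+,z_-]+q^2\,k\cdot A\,F/z^2 .
\end{aligned}\tag{12}$$

By Furry's theorem, the term of $\Pi$ linear in $A$ depends only on the difference of the charges on the two heavy lines. We may take one line neutral. Let $S(l)=(-i\not l+M)/(l^2+M^2)$ and $N_\pm=(l\pm q/2)^2+M^2$. Then

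$$\Pi^{(1)}_{\mu\nu}=-T\int_l{\rm tr}\,[\gamma_\mu S^{(1)}\gamma_\nu S(l-k)],$$

$$S^{(1)}=\frac{i}{N_+N_-}\Big[\big(l^2+M^2-\tfrac14q^2\big)\not A-2\,l\cdot A\not l-\gamma_{\alpha\beta\rho}q_\alpha A_\beta l_\rho-iM(2\,l\cdot A+\not q\not A)\Big],$$

where $\gamma_{\alpha\beta\rho}$ is antisymmetrized.

After Feynman parametrization, the transverse $O(q)$ part of $\Pi^{(1)}/T$ is $2iG(B+2zB')$. Its trace is

$$4\,k\cdot A\Big\{\tfrac{d-2}{2}\big[q^2C_0-B(z_+)-B(z_-)\big]+\big[(d-2)(z-\tfrac14q^2)-4M^2\big]C_1\Big\}.$$

To the order needed, the scalar and vector triangles are

$$C_0=\tfrac12\langle\Phi_1\rangle,\qquad C_1=-B[z_+,z_-]-\tfrac1{12}q^2\langle u(1-2u)\Phi_2\rangle .$$

The longitudinal part of $\Pi$ is proportional to the induced background current. It gives only scaleless integrals, so we may write

$$\Pi=T\,\mathcal P\,[\Delta\pi(\Delta)+R]\,\mathcal P .$$

The remainder $\mathcal PR\mathcal P$ has $O(q)$ part $2i\,r\,\mathcal PG\mathcal P$ and trace $t\,k\cdot J$. Subtract (12) with $F=z\pi$, using $(d-1)z\pi=[2(d-2)z-8M^2]B+{\rm const}$. This gives

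$$r=B+2zB'-\tfrac34\pi-z\pi',$$

$$t=\frac{\pi}{z}-(d-2)\langle(1-2u)\Phi_1\rangle+\tfrac13\big[(d-2)z-4M^2\big]\langle u(1-2u)\Phi_2\rangle .$$

Equation (10) yields $\int_kr/z^3=\rho\int_k\pi/z^3$ and $\int_kt/z^2=\tau\int_k\pi/z^3$, with

$$\rho=\frac{1+\epsilon}{4(2+\epsilon)},\qquad \tau=1+\frac{3+\epsilon}{3}\Big[(1-\epsilon)(5+2\epsilon)+\frac{(1+\epsilon)(1+2\epsilon)}{2+\epsilon}\Big]=\frac{13}{2}+\frac{\epsilon}{12}+O(\epsilon^2).$$

### 3.2 The corrected propagator

Since $\mathcal D=g^2\mathcal P\Delta^{-1}\mathcal P+O(J^2)$,

$$\mathcal K=\mathcal P\,[K(\Delta)-g^4TR/z^2]\,\mathcal P .$$

Integrate its $O(q)$ part with weight $1/z$. The transverse coefficient gives $2iG\,\nu_TU$, and the angular average gives $2iG\,\nu U$. From (12), through $O(\epsilon)$,

$$\nu_T=\epsilon-\tfrac14+\rho=-\tfrac18+\tfrac{17}{16}\epsilon,\qquad \nu=\epsilon-\tfrac14+\tfrac{1-\epsilon}{d}+\big(1-\tfrac2d\big)\rho=\tfrac1{16}+\tfrac78\epsilon .\tag{13}$$

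The trace of the first-order vertex is

$$\mathcal K^{(1)}_{\mu\mu}=-2(d-1)\,k\cdot A\,K[z_+,z_-]+q^2\,k\cdot A\,(K+g^4Tt)/z^2 .\tag{14}$$

Finally, the $O(p^2)$ term of $\int_kK\mathcal P_{\mu\nu}/(p-k)^2$ is

$$\mathcal S_{\mu\nu}(p)=U\,\frac{(6+3d-d^2)\,p^2\delta_{\mu\nu}-8p_\mu p_\nu}{d(d+2)} .\tag{15}$$

## 4. Fermion Scattering

### 4.1 The self-energy

Equations (4)–(12) of Ref. [13] give the heavy-fermion part of the background two-point function as $aT\Pi_1+a^2T\Pi_2$. They use Landau gauge and the pole mass. With $\zeta=-q^2/4M^2$, the four special functions defined there expand as

$$G=1+\tfrac23\zeta+\tfrac8{15}\zeta^2,\qquad I=-4\zeta-\tfrac{26}9\zeta^2-\tfrac{1552}{675}\zeta^3,$$

$$\sigma=8\zeta-\tfrac{80}9\zeta^2-\tfrac{488}{225}\zeta^3,\qquad \tilde I_3=(2\zeta+\tfrac23\zeta^2)\ln(-4\zeta)-6\zeta-\zeta^2 .$$

The term of $\Pi_1$ linear in $\zeta$ is $16\zeta/15$. Relative to it, the two-loop term is

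$$a\Big[\tfrac{410}{27}C_\Psi+C_A\Big(\tfrac{14}3\ln\frac{q^2}{M^2}-\tfrac{12871}{1080}\Big)\Big].\tag{16}$$

To extract the hard part we subtract the low-energy loop, in which $\Pi$ is replaced by its dimension-six term:

$$\Pi_6=-\frac{w}{g^2}\Big(E^2-J\cdot\frac{\delta E}{\delta A}\Big)+\Pi_{G^3},\qquad E_{\mu\nu}=\Delta_{\mu\nu}-P_\mu P_\nu .$$

The vertex $\Pi_{G^3}$ is $2iTr'(0)\,G_{\alpha\beta}f^*_{\gamma\alpha}f_{\gamma\beta}$. Here $f$ is the linearized quantum field strength and $r'(0)=\pi'(0)/8$.

Stripping off $g^2$, the first-order propagator is

$$\mathcal D^{(1)}=-\mathcal D_+E^{(1)}\mathcal D_-+\frac{k_+\,(A\cdot\mathcal D_-)}{z_+}+\frac{(\mathcal D_+\cdot A)\,k_-}{z_-}.$$

All integrals reduce to

$$b=\int_k\frac1{z_+z_-}=\frac1{16\pi^2}\Big(\frac1\epsilon+2+\ln\frac{\mu^2}{q^2}\Big).$$

One extra power of $1/z_+$ multiplies $b$ by $(3-d)/q^2$. An extra $1/z_+z_-$ multiplies it by $(d-3)(d-6)/q^4$. Relative to the one-loop term, in units of $g^2C_Ab$, the three contributions are as follows.

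- **The $E^2$ term.** Since $EP=J$, we have ${\rm Tr}\,\mathcal DE^2=-{\rm Tr}\,(P\cdot J\,P^{-2})+{\rm Tr}\,(\mathcal DJP^{-2}J)$. This gives $-\frac1{2(d-1)}+\frac34$.
- **The $J\cdot\delta E$ term.** The first piece of $\mathcal D^{(1)}$ gives $-2(d-1)+\frac{d^2+3d-6}{4(d-1)}$. The other two give $\frac1{2(d-1)}-\frac32$. Their sum is $-(7d-6)/4$.
- **The $G^3$ term.** The numerator reduces to $(d-4)q^2(k\cdot A)^2-q^4A^2/2$. This gives $\frac14+\frac{d-4}{8(d-1)}$.

The total is $-\frac{14}3+\frac{119}{36}\epsilon$, which reproduces the logarithm in (16). Subtraction leaves

$$a\Big[\tfrac{410}{27}C_\Psi+C_A\Big(\tfrac{14}3\big(\tfrac1\epsilon+\ell\big)+\tfrac{307}{216}\Big)\Big].\tag{17}$$

Exchange of a boson from the other gauge factor inside the heavy loop is abelian and adds its own Casimir term. This proves (1).

### 4.2 The vertex

Let $p$ and $p'=p+q$ be the on-shell fermion momenta, and $\bar p=(p+p')/2$. Write the form factor as $1+V^fq^2$. Its correction at $q=0$ cancels against wave function renormalization.

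The background couples either to the internal fermion, with weight $C_f-C_A/2$, or to $\mathcal K$, with weight $C_A/2$. Call the two slopes $F_a$ and $F_b$.

For $F_a$, the longitudinal part of $\mathcal K$ does not contribute to the slope, and $K$ is a superposition of massive propagators. The usual vertex numerator is

$$\frac{(d-2)^2}{d}\,l^2-2q^2[(1-x)(1-y)-\epsilon xy].$$

The hard expansion averages over $x,y$ with weight $(1-x-y)^{-1-\epsilon}$. The averages of $x$ and $xy$ are $1/(2-\epsilon)$ and $1/[(2-\epsilon)(3-\epsilon)]$. Hence

$$F_a=-2U\Big[\frac{1-\epsilon}{3-\epsilon}-\frac{\epsilon}{2-\epsilon}\Big]=-U\big(\tfrac23-\tfrac{13}9\epsilon\big).$$

For $F_b$ we need the $q^2\not A$ term of $\int_k\gamma_\mu\not l\gamma_\nu\,\mathcal K^{(1)}_{\mu\nu}/l^2$, with $l=\bar p-k$. Split

$$\gamma_\mu\not l\gamma_\nu=\gamma_{\mu\rho\nu}l_\rho+(l_\mu\gamma_\nu+\gamma_\mu l_\nu)-\delta_{\mu\nu}\not l .$$

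Between on-shell spinors, both $2iG_{\mu\nu}\gamma_{\mu\rho\nu}\bar p_\rho$ and $2iq_\mu G_{\mu\nu}\gamma_\nu$ equal $-2q^2\not A$. In units of $U$, the three terms give:

1. **First term.** Expanding $l_\rho/l^2$ to first order in $\bar p$ gives $-2\nu+4\nu_T/d$.
2. **Second term.** The identity $P\cdot\mathcal K=0$ replaces $l_\mu\to p'_\mu$ and $l_\nu\to p_\nu$. The leftover terms involve (15) on shell and vanish. The $O(q)$ vertex gives $-2\nu$. The $O(q^0)$ vertex gives $-A\cdot\partial\mathcal S(\bar p)$, which contributes $-4/[d(d+2)]$.
3. **Third term.** The last part of (14) gives $(1-\tau)/d$. The divided difference gives
$$-\frac{2(d-1)}{dU}\int_k\Big[\frac{K''}4+\frac{zK'''}{6(d+2)}+\frac{K'}{4z}-\frac{K'}{(d+2)z}\Big]=\frac\epsilon6 .$$

Adding these,

$$F_b=-U\big(\tfrac{23}{12}+\tfrac{229}{72}\epsilon\big).$$

Then $V^f=C_fF_a+\frac12C_A(F_b-F_a)$, with the first term summed over both electroweak factors. This is (2).

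### 4.3 The boxes

At zero external momentum, the transverse part of $\Sigma$ for a fermion background is

$$\Sigma^{ab}_{\mu\nu}=-\frac1z\big[f^{abc}\mathcal P_{\mu\nu}\,k\cdot j^c+ik_\rho\mathcal A^{ab}_{\mu\rho\nu}\big],$$

where $j^c_\mu=\bar f\gamma_\mu T^cf$ and $\mathcal A^{ab}_{\mu\rho\nu}=\bar f\gamma_{\mu\rho\nu}\{T^a,T^b\}f$. The third term of (9) becomes

$$\Gamma_{\rm box}=-\sum_{I,J}\frac{U_Ig_J^2}{2d}\big[-\delta_{IJ}C_A(d-1)\,j\cdot j+\mathcal A\cdot\mathcal A\big].$$

We use anticommuting $\gamma_5$ and the standard evanescent operators [17]. In this scheme

$$\gamma_{\mu\rho\nu}\otimes\gamma_{\mu\rho\nu}\to[6\eta+(6-4\eta)\epsilon]\,\gamma_\mu\otimes\gamma_\mu .$$

The equation of motion $J=-ig^2\sum_\phi j_\phi$ turns the self-energy and vertex terms into $\frac12g_I^2X_I^{\phi\phi'}j_\phi\cdot j_{\phi'}$. Adding the boxes and returning to Minkowski space gives (8).

Equation (8) is written without Fierz rearrangement. The basis of Ref. [4] rearranges the triplet operator of four lepton doublets, which exchanges open and closed penguins. The open penguin carries an extra factor $1-\epsilon$, so their finite parts differ by $2/(3\cdot16\pi^2)$. With three generations, the conversion adds $-a_2w_2$ to $V_2^l$ and $-a_2w_2/3$ to $V_1^l$.

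## 5. Operators with Higgs Fields

In Landau gauge the terms quadratic in the fluctuations $a$ and $h$ are

$$\tfrac12a^a\mathcal M_{ab}a^b+h^\dagger P^2h+h^\dagger\chi+\chi^\dagger h+\lambda\big[2|H|^2h^\dagger h+(H^\dagger h+h^\dagger H)^2\big],$$

with $\mathcal M_{ab}=H^\dagger\{T^a,T^b\}H$ and $\chi=2ia^a_\mu T^aD_\mu H$.

### 5.1 Two Higgs fields

Eliminate $h$ and use (13) and (15). The result is

$$\Gamma=-4H^\dagger P_\mu\big[C_H\mathcal S_{\mu\nu}(P)+iC_A\nu U\,G^{W}_{\mu\nu}\big]P_\nu H .$$

Here $G^W$ is the $SU(2)$ part of $G$, $\mathcal S(P)$ is symmetrically ordered, and its term is summed over both factors.

The operator $H^\dagger P^4H$ reduces by the equation of motion to operators that we do not need. Dropping it,

$$P_\mu P^2P_\mu=G^2-\tfrac12\{P,J\},\qquad \tfrac12P_\mu\{P_\mu,P_\nu\}P_\nu=\tfrac14G^2-\tfrac14\{P,J\},$$

$$2iP_\mu G^W_{\mu\nu}P_\nu=\{P,J^W\}-G^W\!\cdot G .$$

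Therefore

$$\Gamma=-C_HU\,H^\dagger\big[\tfrac53\epsilon G^2+(\tfrac16-\tfrac{25}{36}\epsilon)\{P,J\}\big]H-2C_A\nu U\,H^\dagger\big[\{P,J^W\}-G^W\!\cdot G\big]H .\tag{18}$$

The coefficient of $H^\dagger\{P,J\}H$ is the form factor slope, which proves (3).

A box joining a fermion line to a Higgs line involves only $\mathcal M$ at this dimension. Its single derivative acts as $\bar f\not Df$ or as the divergence of a current, and both vanish on shell. This proves (4).

For $C_{HWB}$, note that $H^\dagger G^2H$ and $H^\dagger G^W\!\cdot G\,H$ contain $\frac12gg'Q_{HWB}$ and $\frac14gg'Q_{HWB}$. Thus (18) contributes

$$gg'\big[a_2w_2(\tfrac1{16}\ell+\tfrac78)-\tfrac56s_H\big].\tag{19}$$

There is one further source. The term $\frac12{\rm Tr}\,\mathcal K\mathcal M$ contains the mixed $W$–$B$ propagator generated by light-by-light scattering. It is finite, so we set $d=4$.

Let $N=l^2+M^2$, $l'=l-k$ and $N'=l'^2+M^2$. The standard constant-field propagators [18] are

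$$S^{(1)}=-\frac{i}{2N^2}G_{\mu\nu}(M\gamma_{\mu\nu}-i\gamma_{\mu\nu\rho}l_\rho),\qquad S^{(2)}=\frac{G^2M(l^2+iM\not l)}{2N^4},$$

the second being averaged over field orientations. For unit charge they give

$$\begin{aligned}\Pi^{(2)}_{\mu\mu}&=G^2\int_l\Big[\frac{2\,l\cdot l'}{N^2N'^2}-\frac{8M^2(2l^2-l\cdot l')}{N^4N'}\Big]\\&=\frac{G^2}{16\pi^2}\Big\langle\frac{4u}\Lambda-\frac{2u^2z}{\Lambda^2}-\frac{4M^2}3\Big(\frac{1-3u}{\Lambda^2}+\frac{u(1-u)z}{\Lambda^3}\Big)\Big\rangle .\end{aligned}$$

Using $\langle\ln u\rangle=-2$ and $\langle u\ln u\rangle=-5/18$,

$$\int_k\frac{\Pi^{(2)}_{\mu\mu}}{z^2}=-\frac{2G^2}{3(16\pi^2)^2M^2}.$$

For the mixed propagator, replace $G^2$ by $2T_2Y_\Psi^2\,W^a\!\cdot B$ and multiply by $-g^2g'^2H^\dagger T^aH$. This adds $-\frac52gg'a_1Y_\Psi^2w_2$ to (19) and proves (5).

### 5.2 Four Higgs fields

The $\mathcal M$–$\mathcal M$ graph, the $\mathcal M$–$\chi$ graph and the insertion of $\lambda$ give

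$$\begin{aligned}\Gamma=\Big(1-\frac1d\Big)\Big\{&\sum_{I,J}U_Ig_J^2\Big[\tfrac{d-3}2(\partial\mathcal M_{ab})^2+4\mathcal M_{ab}\,\partial H^\dagger\{T^a,T^b\}\partial H\Big]\\&+\lambda\sum_IU_I\big[8C_I|H|^2|\partial H|^2+4\mathcal J_I^2\big]\Big\}.\end{aligned}$$

Here $a\in I$, $b\in J$, $C_I$ is the Higgs Casimir of factor $I$, and $\mathcal J_I$ is the Higgs current.

The coefficient $C_{HD}$ is the coefficient of $|H^\dagger\partial H|^2$ in $\Gamma$. By the $SU(2)$ completeness relation, this structure occurs only in three places:

- in the mixed term $(\partial\mathcal M)^2$, with coefficient $-1$;
- in the mixed term $\mathcal M\,\partial H^\dagger\{T,T\}\partial H$, with coefficient $\frac12$;
- in $\mathcal J_1^2$, with coefficient $1$.

These graphs therefore contribute

$$\frac{(d-1)(7-d)}{2d}(U_2g'^2+U_1g^2)+4\lambda\Big(1-\frac1d\Big)U_1 .$$

Eliminating the hypercharge $J$ adds $-\frac12g'^2X_1^{HH}$. This proves (6).

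### 5.3 The left-handed bottom quark

Choose a background with only $b_L$ and a neutral Higgs field $\varphi$ of momentum $p$. No Yukawa term appears in its equations of motion. In this background

$$\Gamma=2i\big(C_{Hq}^{(1)}+C_{Hq}^{(3)}\big)|\varphi|^2\,\bar b\not p\,b .$$

Two types of graph are proportional to $y_t^2$. We quote them in units of $iy_t^2(1-1/d)U_2|\varphi|^2\,\bar b\not p\,b$.

- A $W$–top loop has two Higgs insertions on the top line. With massless propagators, the $O(p)$ term of $S(k)S(k+p)S(k)$ is $-i\not p/z^2$. Contraction with $\mathcal K$ gives $(d-2)/2$.
- The $W$ converts through $\chi$ into a charged Higgs field, which ends on a Yukawa vertex. There is one Higgs insertion on the top line. Each of the two orientations gives $-1$.

The sum is $-(1+\epsilon)$. The shift of the coefficient is $-\frac12y_t^2(1-1/d)(1+\epsilon)U_2$, which is (7).

## 6. Testing the Result

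**Logarithms.** The $\mu$ dependence must follow from the anomalous dimensions of Ref. [8], which were not used above. The one-loop coefficients include $C_{H\Box}=-\frac38g^2w_2-\frac18g'^2w_1$. Writing $\dot C=16\pi^2\,dC/d\ln\mu$, our results give:

- $\dot C_{HD}\ni-\frac52g'^2g^2w_2+(12\lambda+\frac92g^2)C_{HD}$, where the first term is the $w_2$ part of $\frac{20}3g'^2C_{H\Box}$;
- $\dot C_{Hl}^{(3)}\ni(\frac{16}3n_g-\frac{23}4)\,g^2C_{Hl}^{(3)}$, for $n_g$ generations;
- $\frac34y_t^2g^2w_2$ for the combination in (7).

All three agree with Ref. [8].

**The triangle.** Drop the scaleless term $\pi(0)/z$ from $t$. Gauge invariance of the local action then requires

$$t(0)=2(d-1)\pi'(0)+2(d-2)r'(0).$$

Our expressions satisfy this for all $d$.

**The constant in (17).** As a check independent of Ref. [13], we evaluated the hard two-point graphs directly in background Feynman gauge. Their non-abelian part is

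$$aC_A\Big[\tfrac{47}{12}\Big(\tfrac1\epsilon+\ln\tfrac{\mu^2}{M^2}\Big)-\tfrac{4957}{1080}\Big].$$

Changing to Landau gauge adds $aC_A(1-1/d)(1/\epsilon+\ell)$. The sum reproduces (17) exactly.

## 7. Implications for Precision Observables

Let $s$ and $c$ be the sine and cosine of the weak angle, and $v\simeq246$ GeV. With inputs $\{\alpha,G_F,M_Z\}$, the tree-level relation is [7]

$$\frac{\delta M_W}{M_W}=-\frac{v^2}{2(c^2-s^2)}\Big[\tfrac12c^2C_{HD}+2sc\,C_{HWB}+s^2\big(2C_{Hl}^{(3)}-C_{ll}^{1221}\big)\Big].$$

The muon decay coefficient follows from (8):

$$C_{ll}^{1221}=-\tfrac14g^2\Big[X_2^{ll}-a_2w_2\big(\tfrac32\ell-\tfrac14\big)+a_1(w_1+w_2)\big(\tfrac32\ell+\tfrac54\big)\Big].$$

The lepton vertex cancels in $\delta M_W$, so the Fierz conversion of Section 4.3 does not affect it. With $\kappa_0=\frac{410}{27}(a_2C_\Psi+a_1Y_\Psi^2)$,

$$\frac{\delta M_W}{M_W}=\frac{s^2g^2v^2}{8(c^2-s^2)}\big[w_2(1+\kappa_2)+w_1(1+\kappa_1)\big],\tag{20}$$

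$$\kappa_2=\kappa_0+a_2\big(\tfrac{163}{12}\ell+\tfrac{1433}{216}\big)+a_1\big(20Y_\Psi^2-\tfrac32\ell-\tfrac54\big),$$

$$\kappa_1=\kappa_0+a_2\big(\tfrac94\ell+\tfrac98\big)-a_1\big(\tfrac43\ell+\tfrac5{18}\big)+\frac{\lambda}{16\pi^2}(6\ell-1).$$

For $g'\to0$, the triplet contact interaction in (8) has relative correction $\kappa_0+a_2(\frac{34}3\ell+\frac{1099}{108})$. Table 1 shows the sizes.

**Table 1.** Two-loop matching corrections relative to one loop, at $\mu=M$, with $a_2=2.6\times10^{-3}$ and $g'$ neglected.

| Multiplet | QED-like term alone | Triplet contact term | $M_W$ shift |
|---|---|---|---|
| $n=2$ (higgsino) | +3.0% | +1.0% | −0.8% |
| $n=3$ (wino) | +7.9% | +5.9% | +4.1% |
| $n=5$ | +23.7% | +21.7% | +19.9% |
| $n=7$ | +47% | +45% | +44% |

A physical prediction also needs the running and the one-loop low-energy matrix elements [7–9]. Per unit $w_I$ these are the same for every multiplet, and they cancel the scale and scheme dependence at this order. We have not re-evaluated them or performed a new fit.

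At fixed sensitivity to the contact term, the two-loop matching raises the mass reach by 3% for a wino and 10% for a quintuplet. For the septet, still higher orders may be sizeable.

## 8. Concluding Remarks

Equations (1)–(8) extend the precision analysis of a parity-protected fermion multiplet by one loop order. They also make the oblique approximation quantitative for these models.

- The correction that grows fastest with the size of the multiplet is oblique.
- Vertices and boxes carry the same multiplicity factor $T_I$ as the one-loop term. A loop factor suppresses them, but a large multiplicity does not.
- The terms beyond the QED-like one amount to −2% for the contact interaction and −4% for $M_W$ at $\mu=M$. For a higgsino they are as large as the QED-like term.

The result holds at leading order in $v^2/M^2$, for colourless fermions without Yukawa couplings. Contributions of several such multiplets add. We have not computed the two-loop coefficients of operators that enter these observables only through loops.
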